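# Thin-shell theory and limit laws for rotationally invariant random simplices with dependent vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X_1,\dots,X_n$ be random vectors in $\mathbb R^n$ whose joint density is log-concave and invariant under a common orthogonal transformation. No independence is assumed. We show that the log-volume of the simplex with vertices $0,X_1,\dots,X_n$ has variance at most $(\frac12+o(1))\log n$, so that independent Gaussian vertices are asymptotically extremal.

We then determine all limit laws of the log-volume on the scale $\sqrt{\frac12\log n}$. They are the point mass at zero and the centered densities $e^{-z^2/2-\psi(z)}$ with $\psi$ convex. Girko's logarithmic law holds precisely when the variance is asymptotically maximal.

Finally, if the Hessian of the log-density in isotropic position is at most $n^{\alpha+o(1)}$, the limit laws are exactly the convolutions of $N(0,1-\alpha)$ with a centered law that is more log-concave than $N(0,\alpha)$. In particular, the logarithmic law always holds for $\alpha=0$ and can fail for every $\alpha>0$. All results extend to $p$-dimensional simplices with $p/n\to1$.

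## 1. Introduction

### 1.1 High-dimensional probability and random determinants

Convexity can often replace independence in high dimensions. The central limit theorem for convex bodies [18] is the best-known instance, and it rests on the concentration of the Euclidean norm in a thin shell. For rotationally invariant log-concave vectors, this concentration goes back to Bobkov [6]. The general thin-shell conjecture was proved by Klartag and Lehec [19], the sharp constant appears in [11], and the Kannan–Lovász–Simonovits conjecture has since been settled as well (see [5] and its references).

The norm of a vector is the volume of a one-dimensional simplex. For simplices of high dimension, the theory still relies on independence or on exact formulas. Building on identities of Miles [22], Grote, Kabluchko and Thäle [15] treated Gaussian, beta and spherical vertices. Heiny, Johnston and Prochno [17] obtained Berry–Esseen bounds, as well as Gaussian and stable limits, for independent rotationally invariant vertices. Product and elliptical distributions are considered in [2] and [16].

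In the language of matrices, the basic result is the logarithmic law stated by Girko [14]. It says that $\log|\det A|$ is asymptotically normal with variance $\frac12\log n$ when $A$ is an $n\times n$ matrix with independent standardized entries. Proofs under successively weaker moment conditions are due to Nguyen and Vu [24], Bao, Pan and Zhou [3], and Liu, Shao, Shi and Xu [21]. The last paper also gives optimal rates.

For matrices with jointly log-concave entries there are results on the circular law [1] and on the smallest singular value [12], under additional hypotheses. We know of no general fluctuation theory for their determinants. Even a dimension-free Poincaré inequality is insufficient, because the gradient of $\log|\det A|$ is not square integrable for Gaussian $A$.

### 1.2 Rotationally invariant log-concave simplices

The guiding assumption of [17] is that the law of the simplex is invariant under rotations. We keep this assumption and replace independence by log-concavity.

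For $1\le p\le n$, let $\mathcal L_{n,p}$ be the class of random $n\times p$ matrices $X=(X_1,\dots,X_p)$ with a density $e^{-F}$, where $F:\mathbb R^{n\times p}\to(-\infty,\infty]$ is convex and
$$F(OX)=F(X)\qquad\text{for all }O\in O(n).$$
We study
$$W:=\log\operatorname{Vol}_p\big(\operatorname{conv}\{0,X_1,\dots,X_p\}\big)=\tfrac12\log\det(X^\top X)-\log p!.$$

The class contains the uniformly random simplex with all edges of length at most one, the uniform distributions on Schatten balls, and systems of points with convex increasing interactions between their distances. Simplices with $p+1$ random vertices are covered by subtracting one vertex from the others.

Invariance gives $\mathbb EX=0$ and $\mathbb E[X_iX_j^\top]=\Sigma_{ij}I_n$ for a positive definite matrix $\Sigma$. Replacing $X$ by $X\Sigma^{-1/2}$ only adds a constant to $W$. We may therefore always take $X$ to be *isotropic*, meaning that $\Sigma=I_p$.

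### 1.3 An overview of the results

In this setting $W$ is no longer a sum of independent terms. We work instead with the positive definite matrix $S=(X^\top X)^{1/2}$, whose eigenvalues are the singular values of $X$.

- The Jacobian of the polar decomposition is log-concave in $S$. Its curvature alone bounds the variance contributed by singular values between $a$ and $b$ by about $\frac12\log(b/a)$. The bound holds for every configuration of singular values.
- A convexity argument shows that few singular values are much smaller than in the Gaussian case. This fixes the range of relevant scales and gives the sharp variance bound.
- The variance bound survives convex tilting, which forces every limit to be more log-concave than a Gaussian.
- On scales where the curvature of $F$ is negligible, the bound is asymptotically attained and the fluctuations are Gaussian. On the remaining scales they can be prescribed.

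Several of the tools are classical. The variance inequality is that of Brascamp and Lieb [9]. Convexity of the logarithmic eigenvalue interaction is central to the work of Bourgade, Erdős and Yau [8], and Barthe and Cordero-Erausquin [4] used symmetries in variance estimates. The integration by parts in Section 6 is close in spirit to the use of Stein's method for $\beta$-ensembles in [20]. Gaussian integral representations of inverse determinants are standard; see, for example, [13].

**Overview of the remainder of the paper.** Section 2 states the results. Section 3 develops the convexity estimates, and Section 4 proves the variance bound. Sections 5 and 6 identify the log-concave and Gaussian parts of the limit. Section 7 completes the classification. The appendix collects standard facts.

## 2. Main results

Throughout, $c$ and $C$ are positive absolute constants whose values may change, $|\cdot|$ is the Euclidean or Hilbert–Schmidt norm, and $\operatorname{sd}$ denotes standard deviation. We put
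$$\ell:=\log\frac{n}{n-p+1},\qquad \widehat Y:=\frac{Y-\mathbb EY}{\sqrt{\ell/2}}$$
for a random variable $Y$. Note that $\ell\to\infty$ exactly when $p/n\to1$. For independent standard Gaussian vertices, $\operatorname{Var}W=\ell/2+O(1)$.

### 2.1 A sharp thin-shell bound for the log-volume

**Theorem A.** *For all $1\le p\le n$ and all $X\in\mathcal L_{n,p}$,*
$$\operatorname{sd}(W)\le\sqrt{\ell/2}+C\sqrt{\log(\ell+2)}.$$
*Consequently, $\sup_{\mathcal L_{n,p}}\operatorname{Var}W\sim\ell/2$ as $p/n\to1$.*

The extremality of Gaussian vertices is particular to this regime. For $p=o(n)$, independent vertices with density proportional to $e^{-|x|}$ give $\operatorname{Var}W\sim p/n$. This is twice the Gaussian value, and it is asymptotically maximal by Lemma 3.1 below.

### 2.2 The limit laws of the log-volume

For $\alpha>0$, let $\mathcal S_\alpha$ consist of $\delta_0$ and all probability measures with mean zero and a density
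$$e^{-z^2/(2\alpha)-\psi(z)},\qquad \psi:\mathbb R\to(-\infty,\infty]\text{ convex}.$$
Set $\mathcal S_0=\{\delta_0\}$.

**Theorem B.** *Fix a sequence $p_n\le n$ with $p_n/n\to1$.*

1. *For any $X^n\in\mathcal L_{n,p_n}$, the variables $\widehat W$ are tight, and all their limit laws belong to $\mathcal S_1$.*
2. *For any such sequence, $\widehat W\Rightarrow N(0,1)$ if and only if $\operatorname{Var}W\sim\ell/2$.*
3. *For every $\nu\in\mathcal S_1$ there are $X^n\in\mathcal L_{n,p_n}$ with $\widehat W\Rightarrow\nu$.*

For example, the limit can be a Gaussian conditioned on an interval and then centered.

### 2.3 Fluctuations under smoothness conditions

Let $\alpha\in[0,1]$. We call a sequence $X^n\in\mathcal L_{n,p_n}$ *$\alpha$-smooth* if each $X^n$ is isotropic, its potential $F_n$ is of class $C^2$, and
$$\big(\mathbb E\|\nabla^2F_n(X^n)\|_{\rm op}^2\big)^{1/2}\le e^{(\alpha+o(1))\ell}.$$

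**Theorem C.** *Fix $p_n\le n$ with $p_n/n\to1$, and let $\alpha\in[0,1]$. Along an $\alpha$-smooth sequence, every limit law of $\widehat W$ has the form*
$$N(0,1-\alpha)*\nu,\qquad\nu\in\mathcal S_\alpha.$$
*Conversely, each such law is the limit of $\widehat W$ for some $\alpha$-smooth sequence.*

Two cases deserve mention.

- For $\alpha=0$ this is a central limit theorem for dependent vertices. It applies, for instance, to $F=\frac12\sum_i|X_i|^2+\sum_{i\sim j}V(|X_i-X_j|)$ on any graph of bounded degree, with a fixed even $V\in C^2$ satisfying $0\le V''\le C$. Here $I\preceq\nabla^2F\preceq CI$, and the upper bound persists in isotropic position.
- For $\alpha=1$ we recover the whole family $\mathcal S_1$ of Theorem B.

### 2.4 The random matrix perspective

Taking $p=n$ gives the following statement about determinants.

**Theorem D.** *Let $A^n$ be an $n\times n$ random matrix with a log-concave density invariant under left multiplication by $O(n)$. Then*
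$$\operatorname{Var}\log|\det A^n|\le(\tfrac12+o(1))\log n.$$
*The possible limit laws of $(\log|\det A^n|-\mathbb E\log|\det A^n|)/\sqrt{\frac12\log n}$ are exactly the members of $\mathcal S_1$. The limit is $N(0,1)$ if $A^n$ is isotropic with a $C^2$ log-density whose Hessian has operator norm at most $n^{o(1)}$. This last assertion fails if $n^{o(1)}$ is replaced by $n^\varepsilon$, for any $\varepsilon>0$.*

We leave open whether the variance bound holds for all isotropic log-concave matrices, without invariance. We also do not determine the sharp constant when $p/n$ tends to a number in $(0,1)$.

## 3. Convexity of the polar decomposition

### 3.1 Heights and a reduction

Let $R_i$ be the distance from $X_i$ to the span of $X_1,\dots,X_{i-1}$. Then $W=\sum_i\log R_i-\log p!$.

**Lemma 3.1.** *Let $X\in\mathcal L_{n,p}$. If $I\subseteq\{1,\dots,p\}$ and $n\notin I$, then*
$$\operatorname{Var}\sum_{i\in I}\log R_i\le\sum_{i\in I}\frac1{n-i}.$$
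*If $p=n$, then $\operatorname{Var}\log R_n\le C$.*

*Proof.* The triangular factor $R$ in the QR decomposition of $X$ has diagonal $(R_i)$ and density proportional to $e^{-F(R)}\prod_iR_i^{n-i}$, where $R$ is padded with zero rows [23, Chapter 2]. By (A1), the density of $(R_i)_{i\in I}$ is $\prod_{i\in I}r_i^{n-i}$ times a log-concave function. The first claim is (A2) with $\Psi=-\sum_{i\in I}(n-i)\log r_i$.

The variable $R_n$ is positive and log-concave, so $t\mapsto-\log\mathbb P(R_n>t)$ is convex and vanishes at zero. Normalize its median to be $1$. Then $\mathbb P(R_n>t)\ge2^{-t}$ for $t\le1$, and $\mathbb P(R_n>t)\le2^{-t}$ for $t\ge1$. This proves the second claim. ∎

In particular $\operatorname{Var}W\le C(1+\ell)$, which gives Theorem A for bounded $\ell$.

Suppose next that $\ell$ is large and $n-p<\log n$. Keep only the first $p'=n-\lceil\log n\rceil$ columns. The resulting matrix belongs to $\mathcal L_{n,p'}$, and its quantities $W'$ and $\ell'$ satisfy
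$$0\le\ell-\ell'\le C\log\ell,\qquad\operatorname{Var}(W-W')\le C\log\ell.\tag{3.1}$$
Until the end of Section 6 we therefore assume that
$$X\text{ is isotropic},\qquad q:=n-p\ge\log n,\qquad\ell\ge\ell_0,\tag{3.2}$$
where $\ell_0$ is a large absolute constant. In particular, $p\ge n/2$ and $q\ge32$.

### 3.2 The curvature of the Jacobian

Let $\sigma_1\le\dots\le\sigma_p$ be the eigenvalues of $S=(X^\top X)^{1/2}$.

**Lemma 3.2.** *On the cone of positive definite matrices, $S$ has density proportional to $e^{-F(S)-\Psi(S)}$, where*
$$\Psi(S)=-q\sum_i\log\sigma_i-\sum_{i<j}\log(\sigma_i+\sigma_j).$$
*Let $B$ be symmetric, write it in an eigenbasis of $S$, and put $b_i=B_{ii}$. Then $\mathcal H(B):=\nabla^2\Psi(S)[B,B]$ satisfies*
$$\mathcal H(B)\ge q\sum_{i,j}\frac{B_{ij}^2}{\sigma_i\sigma_j},\tag{3.3}$$
$$\mathcal H(B)\ge2\int_0^\infty t\Big(\sum_ib_ie^{-t\sigma_i}\Big)^2dt,\tag{3.4}$$
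$$\mathcal H(B)\ge\sum_i\omega_ib_i^2,\qquad\text{where }\omega_i:=\sum_j(\sigma_i+\sigma_j)^{-2}.\tag{3.5}$$

*Proof.* The matrix $S^2$ has density proportional to $e^{-F(S)}(\det S)^{q-1}$ [23, Chapter 2]. The Jacobian of $S\mapsto S^2$ is $\prod_{i\le j}(\sigma_i+\sigma_j)$. This gives the density of $S$.

Let $S^{[2]}$ act on $\Lambda^2\mathbb R^p$ by $x\wedge y\mapsto Sx\wedge y+x\wedge Sy$. It depends linearly on $S$ and has eigenvalues $\sigma_i+\sigma_j$ for $i<j$. Thus $\Psi=-q\log\det S-\log\det S^{[2]}$, and
$$\mathcal H(B)=q\operatorname{tr}\big[(S^{-1}B)^2\big]+\operatorname{tr}\big[((S^{[2]})^{-1}B^{[2]})^2\big].$$
The first term gives (3.3). Keeping only diagonal entries in both terms, and using $q\ge\frac12$, we get
$$\mathcal H(B)\ge\frac12\sum_{i,j}\frac{(b_i+b_j)^2}{(\sigma_i+\sigma_j)^2}=\sum_i\omega_ib_i^2+J,$$
where
$$J:=\sum_{i,j}\frac{b_ib_j}{(\sigma_i+\sigma_j)^2}=\int_0^\infty t\Big(\sum_ib_ie^{-t\sigma_i}\Big)^2dt\ge0.$$
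This proves (3.5). The inequality $(b_i+b_j)^2\ge4b_ib_j$ proves (3.4). ∎

We record one consequence. If $|\arg\zeta|\ge\pi/4$, then $|x-\zeta|\ge x/\sqrt2$ for all $x>0$. Hence (3.3) gives
$$\big|\nabla^2\log|\det(S-\zeta I)|\,[B,B]\big|\le\sum_{i,j}\frac{B_{ij}^2}{|\sigma_i-\zeta||\sigma_j-\zeta|}\le\frac2q\,\mathcal H(B).\tag{3.6}$$

### 3.3 Variances of spectral sums

For a $C^1$ function $G$ of $S$, define
$$[G]:=\sup_{B\ne0}\frac{|\langle\nabla G(S),B\rangle|}{\sqrt{\mathcal H(B)}}.$$
This is a seminorm at each $S$, and (A2) gives $\operatorname{Var}G\le\mathbb E\big([G]^2\big)$.

**Lemma 3.3.** *Let $G=\sum_ig(\sigma_i)$. The following bounds hold at every $S$.*

1. *If $g(x)=\log\frac{x+a}{x+b}$ with $0<a<b$, then $[G]^2\le\frac12\log(b/a)$.*
2. *If $|xg'(x)|\le A\min(x/\eta,\eta/x)$ for some $\eta>0$, then $[G]\le CA$.*
3. *If $|xg'(x)|\le A$, then $[G]^2\le4A^2(1+\log p)$.*
4. *Always, $[G]^2\le q^{-1}\sum_i(\sigma_ig'(\sigma_i))^2$.*

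*Proof.* We have $\langle\nabla G,B\rangle=\sum_ig'(\sigma_i)b_i$. In case 1 this equals
$$\int_0^\infty(e^{-at}-e^{-bt})\sum_ib_ie^{-t\sigma_i}\,dt.$$
Apply Cauchy–Schwarz, (3.4), and
$$\int_0^\infty(e^{-at}-e^{-bt})^2\,\frac{dt}t\le\int_0^\infty(e^{-at}-e^{-bt})\,\frac{dt}t=\log\frac ba.$$

By (3.5),
$$[G]^2\le\sum_i g'(\sigma_i)^2/\omega_i.\tag{3.7}$$
If the interval $[2^k\eta,2^{k+1}\eta)$ contains $N_k$ singular values, each of them satisfies $\omega_i\ge N_k/(9\sigma_i^2)$. In case 2, this interval therefore contributes at most $CA^24^{-|k|}$ to (3.7). Summing over $k\in\mathbb Z$ proves the claim.

Case 3 follows from (3.7) and $\omega_i\ge i/(4\sigma_i^2)$. Case 4 follows from (3.3). ∎

We regularize the log-volume by setting
$$U_\eta:=\frac12\sum_i\log(\sigma_i^2+\eta^2),\qquad M_\eta:=\partial_\eta U_\eta=\sum_i\frac{\eta}{\sigma_i^2+\eta^2},\qquad m_\eta:=\mathbb EM_\eta.$$
Thus $W=U_0-\log p!$.

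**Lemma 3.4.** *For $0<a\le b$ and $\eta>0$,*
$$[U_a-U_b]\le\sqrt{\tfrac12\log(b/a)}+C,\tag{3.8}$$
$$\operatorname{sd}(M_\eta)\le C/\eta,\qquad\operatorname{sd}(\partial_\eta M_\eta)\le C/\eta^2,\tag{3.9}$$
$$\operatorname{Var}U_{\sqrt n}\le1,\qquad\operatorname{Var}(U_0-U_\eta)\le\eta m_\eta/q.\tag{3.10}$$

*Proof.* For $g(x)=\frac12\log(x^2+\eta^2)-\log(x+\eta)$ we have $|xg'(x)|\le x\eta/(x^2+\eta^2)$. So (3.8) follows from cases 1 and 2 of Lemma 3.3. Case 2, with $A=2/\eta$ and $A=6/\eta^2$, gives (3.9). Case 4 gives the second bound in (3.10).

For the first bound, let $\bar\sigma=p^{-1}\sum_j\sigma_j$. Jensen's inequality gives $\omega_i\ge p/(\sigma_i+\bar\sigma)^2$. Since $x/(x^2+n)\le1/(2\sqrt n)$, (3.7) yields
$$[U_{\sqrt n}]^2\le\frac1{4np}\sum_i(\sigma_i+\bar\sigma)^2\le\frac{|X|^2}{np}.$$
The right-hand side has mean one. ∎

## 4. Small singular values and the proof of Theorem A

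### 4.1 Statement

To use the last bound in (3.10) we need the following estimate.

**Proposition 4.1.** *For $0<\eta\le\sqrt n$,*
$$m_\eta\le C\sqrt n\,\log\frac{e\sqrt n}{\eta}+\frac{Cq}\eta.$$

We will compare an inverse determinant at two complex spectral parameters. Passing from one to the other amounts to a rank-one translation of $X$, whose cost we estimate first.

### 4.2 The cost of a rank-one translation

**Lemma 4.2.** *Fix nonzero $u\in\mathbb R^n$ and $v\in\mathbb R^p$, with directions $\bar u$ and $\bar v$. Put $\theta=\bar u\bar v^\top$ and $K(Y)=|Yv|^2+|Y^\top u|^2$. For $0\le\tau\le\sqrt n/2$,*
$$\mathbb Ee^{-K(X-\tau\theta)/2}\ge e^{-C\sqrt n\,\tau}\,\mathbb Ee^{-K(X)/2}.$$

*Proof.* We first construct a weight $\chi=\chi(X)\ge0$ with
$$\mathbb E\chi=1,\qquad\mathbb E\chi^2\le C^n,\qquad\mathbb E[\chi X]=\tau_0\theta\quad\text{for some }\tau_0\ge\sqrt n/2.\tag{4.1}$$

Let $y=X\bar v$ and $\bar y=y/|y|$. By invariance, $\bar y$ is uniform on the sphere and independent of $X^\top X$. The event $A=\{\langle\bar y,\bar u\rangle\ge\frac12\}$ has probability at least $3^{-n}$. Set
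$$\chi=\frac{|y|\,\mathbf 1_A}{\mathbb P(A)\,\mathbb E|y|}.$$
The first two properties in (4.1) follow, because $\mathbb E|y|^2\le C(\mathbb E|y|)^2$ by (A1).

Given $y$, the law of $X$ is invariant under left multiplication by $2\bar y\bar y^\top-I$. Thus $\mathbb E[\chi X]=\mathbb E[\chi\,\bar y\bar y^\top X]$. Since $|y|\bar y^\top X=\bar v^\top X^\top X$ has mean $n\bar v^\top$, we obtain
$$\mathbb E[\chi X]=\frac{n}{\mathbb E|y|}\,\mathbb E[\bar y\mid A]\,\bar v^\top.$$
Here $\mathbb E|y|\le\sqrt n$, and $\mathbb E[\bar y\mid A]$ is $\bar u$ times a number in $[\frac12,1]$. This proves (4.1).

Now let $\Pi$ be the orthogonal projection onto $E=(\ker K)^\perp$. This space contains $\theta$ and has dimension $d=n+p-1$. Let $\Gamma$ be an independent Gaussian vector in $E$ with density proportional to $e^{-K/2}$.

The density of $T=\Pi X+\Gamma$ is proportional to $Y\mapsto\mathbb Ee^{-K(X-Y)/2}$. It is even and log-concave, so it is proportional to $e^{-V}$ with $V\ge0$ convex and $V(0)=0$. From $V(Y/2)\le V(Y)/2$ we get $\mathbb Ee^{V(T)/2}\le2^d$. Jensen's inequality and the entropy inequality give
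$$V(\tau_0\theta)\le\mathbb E[\chi V(T)]\le2\,\mathbb E[\chi\log\chi]+2\log\mathbb Ee^{V(T)/2}\le Cn.$$
By convexity, $V(\tau\theta)\le(\tau/\tau_0)V(\tau_0\theta)\le C\sqrt n\,\tau$, which is the claim. ∎

### 4.3 Comparison of two determinants

Define $k(x)=\frac12\log(x^4+4)-\log(x^2+1)$.

**Lemma 4.3.** *For $0<\eta\le\sqrt n/2$,*
$$\mathbb E\sum_ik(\sigma_i/\eta)\le C(\sqrt n\,\eta+q).$$

*Proof.* Put $\Phi=\frac12\sum_i\log(\sigma_i^4+4\eta^4)$, so that the sum in question is $\Phi-2U_\eta$. The matrix
$$H=\begin{pmatrix}0&X\\X^\top&0\end{pmatrix}$$
has eigenvalues $\pm\sigma_i$ and $q$ zeros. Consider
$$Z(t):=\mathbb E\det\big((H-t)^2+\eta^2\big)^{-1/2}=\mathbb E\int_{\mathbb R^{n+p}}e^{-\frac12|(H-t)\xi|^2-\frac12\eta^2|\xi|^2}\frac{d\xi}{(2\pi)^{(n+p)/2}}.$$
Then
$$Z(0)=\eta^{-q}\,\mathbb Ee^{-2U_\eta},\qquad Z(\eta)=(\sqrt2\,\eta)^{-q}\,\mathbb Ee^{-\Phi}.\tag{4.2}$$

Write $\xi=(u,v)$ and use the notation of Lemma 4.2. We have $|H\xi|^2=K(X)$. Expanding squares gives $|(H-\eta)\xi|^2=K(X-\tau\theta)+r(\xi)$, where
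$$\tau=\frac{2\eta|u||v|}{|\xi|^2}\le\eta,\qquad r(\xi)=\frac{\eta^2(|u|^2-|v|^2)^2}{|\xi|^2}.$$
Apply Lemma 4.2 for each fixed $\xi$. This gives
$$Z(\eta)\ge e^{-C\sqrt n\,\eta}\,\mathbb E\Big[\det(H^2+\eta^2)^{-1/2}\;\mathbb E_\xi e^{-r(\xi)/2}\Big],\tag{4.3}$$
where, given $X$, the vector $\xi$ is centered Gaussian with covariance $(H^2+\eta^2)^{-1}$.

We bound the inner expectation uniformly in $X$. Put $\lambda_i=\eta^2/(\sigma_i^2+\eta^2)\le1$ and $Q=q+2\sum_i\lambda_i$. The vectors $\eta u$ and $\eta v$ are independent. Both covariance matrices have the eigenvalues $\lambda_i$, and the first has $q$ further eigenvalues equal to $1$. Hence
$$\mathbb E_\xi\big[\eta^2|\xi|^2\big]=Q,\qquad\operatorname{Var}_\xi\big(\eta^2|\xi|^2\big)\le2Q,\qquad\mathbb E_\xi\big[\eta^4(|u|^2-|v|^2)^2\big]\le q^2+2Q\le3qQ.$$
Since $Q\ge32$, the inequalities of Chebyshev and Markov show that $r(\xi)\le24q$ with probability at least $\frac12$. Thus $\mathbb E_\xi e^{-r(\xi)/2}\ge e^{-Cq}$. Combining (4.2), (4.3) and Jensen's inequality,
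$$\log\mathbb Ee^{-\Phi}\ge-2\,\mathbb EU_\eta-C(\sqrt n\,\eta+q).\tag{4.4}$$

For an upper bound, note that $\Phi$ is the sum of $\log|\det(S-\zeta I)|$ over $\zeta=\pm(1+i)\eta$. By (3.6), $\nabla^2(\Psi+s\Phi)\succeq\mathcal H/2$ for $s\in[0,1]$. By (A2) and case 3 of Lemma 3.3, the variance of $\Phi$ under the law reweighted by $e^{-s\Phi}$ is at most $C\log n\le Cq$. This variance is the second derivative of $s\mapsto\log\mathbb Ee^{-s\Phi}$. Therefore
$$\log\mathbb Ee^{-\Phi}\le-\mathbb E\Phi+Cq.$$
Together with (4.4), this proves the lemma. ∎

*Proof of Proposition 4.1.* The function $k$ is positive for $x^2<3/2$ and negative for $x^2>3/2$. Its maximum is $k(0)=\log2$, and $k(x)\sim-x^{-2}$ at infinity. Moreover $\int_0^\infty k=0$, because
$$\int_0^\infty\tfrac12\log(1+4x^{-4})\,dx=\pi=\int_0^\infty\log(1+x^{-2})\,dx.$$
It follows that $\int_0^xk\ge cx/(1+x^2)$ for all $x>0$. Consequently, for $\sigma>0$,
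$$\int_\eta^\infty k(\sigma/t)\,\frac{dt}{t^2}=\frac1\sigma\int_0^{\sigma/\eta}k(x)\,dx\ge\frac{c\,\eta}{\sigma^2+\eta^2}.$$
Sum over the singular values and take expectations. For $t\le\sqrt n/2$ use Lemma 4.3, and for larger $t$ use $\sum_ik(\sigma_i/t)\le p\log2$. Integrating in $t$ gives the result. ∎

### 4.4 Proof of Theorem A

Let $\eta_*=q/(\ell\sqrt n)$. Proposition 4.1 gives $\eta_*m_{\eta_*}\le Cq$, so by (3.10),
$$\operatorname{Var}(U_0-U_{\eta_*})\le C.\tag{4.5}$$
Write
$$U_0=(U_0-U_{\eta_*})+(U_{\eta_*}-U_{\sqrt n})+U_{\sqrt n}.$$
Since $\log(\sqrt n/\eta_*)=\ell+\log\ell+O(1)$, the bounds (3.8), (3.10) and (4.5) give $\operatorname{sd}(W)\le\sqrt{\ell/2}+C$ under (3.2). The general case follows from (3.1). Gaussian vertices give the matching lower bound for the supremum. ∎

The same estimates show that, under (3.2) and as $\ell\to\infty$,
$$\widehat W-\widehat U_{\eta_*}\to0,\qquad\widehat U_a-\widehat U_b\to0\quad\text{whenever }\log(b/a)=o(\ell),\tag{4.6}$$
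with convergence in $L^2$.

## 5. Log-concavity of the limit laws

From now on $\ell\to\infty$, and parameters such as $a$ and $b$ may depend on $n$.

**Proposition 5.1.** *Suppose that $b\le\sqrt n$ and $\log(\sqrt n/b)/\ell\to\alpha\in[0,1]$. Then the squares of $\widehat U_b$ are uniformly integrable, and every limit law of $\widehat U_b$ belongs to $\mathcal S_\alpha$.*

*Proof.* By (3.10), we may replace $\widehat U_b$ by $G=\widehat U_b-\widehat U_{\sqrt n}$. By (3.8) and (3.6), uniformly in $S$,
$$[G]^2\le\alpha+o(1),\qquad|\nabla^2G[B,B]|\le o(1)\,\mathcal H(B).\tag{5.1}$$
Applying (A2) to $G$ and to $G^2$ shows that $\mathbb EG^4$ is bounded. This gives uniform integrability, and it also shows that limit laws are centered. If $\alpha=0$, then $\operatorname{Var}G\to0$ and we are done.

Let $\alpha>0$, and suppose that $G\Rightarrow\nu$ along a subsequence. Take a convex $C^2$ function $\psi\ge0$ with $\psi'$ and $\psi''$ bounded. By (5.1), $\Psi+\psi(G)$ has a positive definite Hessian for large $n$, and
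$$\nabla^2(\Psi+\psi(G))[B,B]\ge\big(\alpha^{-1}-o(1)+\psi''(G)\big)\langle\nabla G,B\rangle^2.$$
Apply (A2) to the law reweighted by $e^{-\psi(G)}$ and let $n\to\infty$. For the probability measure $\nu_\psi\propto e^{-\psi}\nu$, we obtain
$$\operatorname{Var}(\nu_\psi)\le\int\frac{d\nu_\psi}{\alpha^{-1}+\psi''}.$$
By dominated convergence this extends to $\psi(z)=\lambda(z-y)^2/2$, for any $\lambda>0$ and $y\in\mathbb R$.

Let $\rho_\lambda$ be the density of $\nu*N(0,1/\lambda)$. For this quadratic $\psi$, differentiation gives
$$(-\log\rho_\lambda)''(y)=\lambda-\lambda^2\operatorname{Var}(\nu_\psi)\ge\lambda-\frac{\lambda^2}{\alpha^{-1}+\lambda}=\frac1{\alpha+1/\lambda}.$$
So the measures $e^{z^2/(2\alpha+2/\lambda)}\rho_\lambda(z)\,dz$ are log-concave. As $\lambda\to\infty$, they converge vaguely to $e^{z^2/(2\alpha)}\nu(dz)$. By (A1), this measure is a point mass or has a log-concave density. Hence $\nu\in\mathcal S_\alpha$. ∎

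## 6. Gaussian behavior on small scales

Throughout this section,
$$\frac{q\ell}{\sqrt n}\le a<b\le\sqrt n.\tag{6.1}$$
In particular, $\log(b/a)\le\ell$.

### 6.1 Slow variation of the mean density

**Lemma 6.1.** *For $a\le\eta\le\eta'\le b$ we have $c\sqrt n\le m_\eta\le C\ell\sqrt n$ and $m_{\eta'}\le Cm_\eta$. Moreover,*
$$\mathcal R:=\int_a^b\!\!\int_a^b\frac{(m_\eta-m_{\eta'})^2}{m_\eta m_{\eta'}(\eta-\eta')^2}\,d\eta\,d\eta'\le C\log^2\ell.$$

*Proof.* In this section $U_\eta$ is regarded as a function of $X\in\mathbb R^{n\times p}$. By (A3), its Laplacian is
$$\Delta U_\eta=M_\eta^2+\frac{qM_\eta}\eta-\sum_i\frac{\sigma_i^2}{(\sigma_i^2+\eta^2)^2}.$$
This lies between $M_\eta^2$ and $M_\eta^2+qM_\eta/\eta$.

We claim that $\mu_\eta:=(\mathbb E\Delta U_\eta)^{1/2}$ is nonincreasing in $\eta$. Since $\Delta U_\eta$ is bounded and continuous, it suffices to prove this after adding a small independent Gaussian matrix to $X$. Then $F$ is smooth. Writing $X=\sum_i\sigma_iu_iv_i^\top$ and integrating by parts, we get
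$$\mathbb E\Delta U_\eta=\mathbb E\sum_i\frac{\sigma_i}{\sigma_i^2+\eta^2}\langle\nabla F(X),u_iv_i^\top\rangle.$$
The function $t\mapsto F(X+(t-\sigma_i)u_iv_i^\top)$ is convex. It is also even, by invariance under the reflection $I-2u_iu_i^\top$. So each scalar product is nonnegative, and the claim follows.

By Jensen's inequality and isotropy, $\mu_\eta\ge m_{\sqrt n}\ge p/(2\sqrt n)\ge\sqrt n/4$. By (3.9) and (6.1),
$$0\le\mu_\eta^2-m_\eta^2\le C/\eta^2+q\mu_\eta/\eta\le C\mu_\eta^2/\ell.$$
Thus $\log m_\eta=\log\mu_\eta+O(1/\ell)$. Together with Proposition 4.1, this proves the first assertions.

To estimate $\mathcal R$, put $\eta=e^t$, $\eta'=e^{t+u}$ with $u>0$, and $d=|\log m_\eta-\log m_{\eta'}|$. Then
$$\mathcal R=2\iint\frac{\sinh^2(d/2)}{\sinh^2(u/2)}\,dt\,du,$$
where $t$ ranges over an interval of length at most $\ell$.

We have $d\le u$, because $|\partial_\eta M_\eta|\le M_\eta/\eta$. The oscillations of $\log m$ and $\log\mu$ on $[a,b]$ are at most $D=C\log\ell$, so $d\le D$. Monotonicity of $\mu$ gives $\int d\,dt\le uD+C$. We now split the range of $u$.

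- For $u\le1/\ell$, the integrand is at most $1$. The contribution is $O(1)$.
- For $1/\ell<u\le D+\log\ell$, the integrand is at most $d/u$. The contribution is $O(\log^2\ell)$.
- For larger $u$, the integrand is at most $Ce^{D-u}$. The contribution is $O(1)$. ∎

### 6.2 An almost extremal vector field

Define a gradient field on $\mathbb R^{n\times p}$ by
$$w:=\int_a^b\frac{\nabla U_\eta}{2m_\eta}\,d\eta=\sum_ih(\sigma_i)u_iv_i^\top,\qquad h(x)=\int_a^b\frac{x}{x^2+\eta^2}\,\frac{d\eta}{2m_\eta}.$$
It is smooth and bounded, with bounded derivatives. Lemma 6.1 gives, for $x>0$,
$$0\le h(x)\le\frac{C}{\sqrt n}\min\Big(1,\frac bx\Big),\qquad|h'(x)|+\frac{h(x)}x\le\frac{C}{\sqrt n\,(x+a)}.\tag{6.2}$$

**Lemma 6.2.** *We have*
$$\mathbb E|\nabla w|^2\le\tfrac12\log(b/a)+C\log^2\ell,\tag{6.3}$$
$$\mathbb E\big|\langle w,\nabla U_a\rangle-\tfrac12\log(b/a)\big|\le C\log\ell,\qquad\mathbb E|\langle w,\nabla U_b\rangle|\le C.\tag{6.4}$$

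*Proof.* Let $\lambda,\lambda'$ run over the $2p$ numbers $\pm\sigma_i$, and write $h[\lambda,\lambda']$ for the divided difference of $h$. By (A3) and (6.2),
$$|\nabla w|^2\le\frac14\sum_{\lambda,\lambda'}h[\lambda,\lambda']^2+\frac{CqM_a}{na}.$$
The last term has mean at most $C$, by (6.1) and Lemma 6.1.

Put $A_\pm=(M_\eta\pm M_{\eta'})/(\eta\pm\eta')$. The divided difference of $x/(x^2+\eta^2)$ is $-\operatorname{Re}\big[(\lambda-i\eta)^{-1}(\lambda'-i\eta)^{-1}\big]$. Since $\sum_\lambda(\lambda-i\eta)^{-1}=2iM_\eta$, partial fractions give
$$\sum_\lambda\frac1{(\lambda-i\eta)(\lambda\pm i\eta')}=2A_\pm.$$
Therefore
$$\frac14\sum_{\lambda,\lambda'}h[\lambda,\lambda']^2=\int_a^b\!\!\int_a^b\frac{A_+^2+A_-^2}{8m_\eta m_{\eta'}}\,d\eta\,d\eta'.$$
By (3.9), $\operatorname{sd}(A_\pm)\le C/(\eta\eta')$. So the variances of $A_\pm$ contribute at most $C/(na^2)\le C$ to the expectation. Using $(m+m')^2=4mm'+(m-m')^2$, their squared means contribute at most
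$$\frac12\int_a^b\!\!\int_a^b\frac{d\eta\,d\eta'}{(\eta+\eta')^2}+\frac{\mathcal R}4\le\frac12\log\frac ba+C\log^2\ell.$$
This proves (6.3).

Next,
$$\langle\nabla U_\eta,\nabla U_a\rangle=\frac{M_\eta}\eta-e_\eta,\qquad0\le e_\eta=\sum_i\frac{a^2}{(\sigma_i^2+a^2)(\sigma_i^2+\eta^2)}\le\min\Big(\frac{M_\eta}\eta,\frac{aM_a}{\eta^2}\Big).$$
The integral $\int_a^bM_\eta/(2\eta m_\eta)\,d\eta$ has mean $\frac12\log(b/a)$ and standard deviation at most $C/(a\sqrt n)$. Also,
$$\int_a^b\frac{\mathbb Ee_\eta}{m_\eta}\,d\eta\le\int_a^\infty\min\Big(1,\frac{C\ell a}\eta\Big)\frac{d\eta}\eta\le C\log\ell.$$
This proves the first bound in (6.4). The second follows from $0\le\langle\nabla U_\eta,\nabla U_b\rangle\le M_b/b$ and $m_b\le Cm_\eta$. ∎

### 6.3 A criterion for Gaussian fluctuations

**Proposition 6.3.** *Suppose that $F\in C^2$, $\mathbb E\|\nabla^2F\|_{\rm op}<\infty$, and*
$$\log(b/a)/\ell\to\beta,\qquad\mathbb E\,\nabla^2F[w,w]=o(\ell).$$
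*Then in every joint limit law of $(\widehat U_a-\widehat U_b,\widehat U_b)$, the first coordinate is $N(0,\beta)$ and is independent of the second.*

*The same holds if $X$ consists of the first $p$ columns of a larger matrix, $F$ is the potential of that matrix, and $w$ is extended by zero columns.*

*Proof.* Put $\Xi=\langle\nabla F,w\rangle-\operatorname{div}w$ and $Y=U_a-U_b$. In both versions of the statement, (A4) and Lemma 6.2 give $\mathbb E\Xi=0$ and
$$\mathbb E\Xi^2\le\beta\ell/2+o(\ell),\qquad\mathbb E[\Xi Y]=\beta\ell/2+o(\ell).$$
By (3.8), $\operatorname{Var}Y\le\beta\ell/2+o(\ell)$. Expanding the square shows that $\widehat Y-\widehat\Xi\to0$ in $L^2$.

Let $G=\exp(is\widehat Y+it\widehat U_b)$. Using (A4) and (6.4) once more,
$$\mathbb E[\widehat YG]=\mathbb E[\widehat\Xi G]+o(1)=\frac2\ell\,\mathbb E\big[\langle w,is\nabla Y+it\nabla U_b\rangle G\big]+o(1)=is\beta\,\mathbb EG+o(1).$$
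Second moments are bounded. Hence the characteristic function $\varphi$ of any limit law satisfies $\partial_s\varphi=-\beta s\varphi$, so that $\varphi(s,t)=e^{-\beta s^2/2}\varphi(0,t)$. ∎

## 7. Proofs of Theorems B and C

### 7.1 Proof of Theorem B, parts 1 and 2

By (3.1) we may assume (3.2). By (4.6) and Proposition 5.1 with $b=\eta_*$, the squares of $\widehat W$ are uniformly integrable and all limit laws lie in $\mathcal S_1$. This proves part 1. It also shows that variances converge along convergent subsequences.

For part 2, it remains to see that $N(0,1)$ is the only member of $\mathcal S_1$ with variance one. By Caffarelli's theorem [10], every $\nu\in\mathcal S_1$ is the law of $T(N)$, where $N$ is standard Gaussian and $T$ is nondecreasing and $1$-Lipschitz. For an independent copy $N'$,
$$\operatorname{Var}(\nu)=\tfrac12\mathbb E(T(N)-T(N'))^2\le1,$$
with equality only if $T$ is a translation. Since $\nu$ is centered, it is then $N(0,1)$. ∎

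### 7.2 The form of the limits in Theorem C

For $\alpha=1$ the claim is part 1 of Theorem B, so let $\alpha<1$. If necessary, discard columns as in (3.1) and use the second version of Proposition 6.3. Put
$$L=\max\Big\{e^{\alpha\ell},\big(\mathbb E\|\nabla^2F\|_{\rm op}^2\big)^{1/2}\Big\},\qquad a=\frac{q\ell}{\sqrt n},\qquad b=\frac{\sqrt n}{\ell L}.$$
Then $\log(b/a)/\ell\to1-\alpha$, and (6.1) holds for large $n$.

By (6.2), $|w|^2\le CbM_b/n$. By Lemma 6.1 and (3.9), this has $L^2$ norm at most $C\ell b/\sqrt n=C/L$. Cauchy–Schwarz gives $\mathbb E\,\nabla^2F[w,w]\le C$. From Proposition 6.3 and (4.6) we conclude that
$$\widehat W-\widehat U_b\text{ is asymptotically }N(0,1-\alpha)\text{ and asymptotically independent of }\widehat U_b.\tag{7.1}$$
By Proposition 5.1, the limit laws of $\widehat U_b$ lie in $\mathcal S_\alpha$. ∎

By (4.6), statement (7.1) remains true for any $b=\sqrt n\,e^{-(\alpha+o(1))\ell}$, and also for $\alpha=1$.

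### 7.3 Construction of all limit laws

We now prove the converse in Theorem C. Its case $\alpha=1$ is part 3 of Theorem B.

For $\alpha=0$, take Gaussian vertices. Let $\alpha\in(0,1]$. It suffices to treat $q\ge\log n$, because otherwise we can construct the first $p'$ columns and append independent standard Gaussian columns. This preserves $\alpha$-smoothness, and by (3.1) it does not change the limit.

**Step 1: a model with spare convexity.** Let $a=\ell\sqrt n\,e^{-\alpha\ell}$, and let $\phi$ be an even function with $\phi''(x)=1/(x^2+a^2)$. Consider the potential $\frac12|X|^2+\sum_i\phi(\sigma_i)$. It is smooth and convex by (A3), and it is invariant under orthogonal maps on both sides. Its law therefore has covariance $\kappa I$ for some $\kappa>0$.

Integration by parts gives $np=\kappa np+\mathbb E\sum_i\sigma_i\phi'(\sigma_i)$. Since $0\le\phi'\le\pi/(2a)$ on $[0,\infty)$ and $a\sqrt n\to\infty$, we get $\kappa\le1$ and $\kappa\to1$. Rescale $X$ to be isotropic and rename $a/\sqrt\kappa$ as $a$. The potential becomes
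$$F_0(X)=\frac\kappa2|X|^2+\sum_i\phi(\sigma_i),\qquad\phi''(x)=\frac1{x^2+a^2}.$$
This sequence is $\alpha$-smooth, since $\|\nabla^2F_0\|_{\rm op}\le1+a^{-2}\le2e^{\alpha\ell}$.

Take $b=\sqrt n$, so that (6.1) holds for large $n$. By (A3), (6.2) and Lemma 6.1,
$$\mathbb E\,\nabla^2F_0[w,w]=\mathbb E\sum_i(\kappa+\phi''(\sigma_i))h(\sigma_i)^2\le\frac Cn\Big(p+\frac{m_a}a\Big)\le C.$$
Let $G=\widehat U_a-\widehat U_{\sqrt n}$, with the centering taken under $F_0$. Proposition 6.3 gives $G\Rightarrow N(0,\alpha)$. Combining this with (7.1) and (3.10), we find that under $F_0$,
$$(\widehat W-G,\;G)\Rightarrow N(0,1-\alpha)\otimes N(0,\alpha).\tag{7.2}$$

**Step 2: a convex tilt.** Fix a convex $C^2$ function $\psi\ge0$ with $\psi'$ and $\psi''$ bounded. Up to a normalizing constant, set
$$F=F_0+\psi(G).$$
Its Hessian is
$$\nabla^2F=\nabla^2F_0+\varepsilon\,\nabla^2(U_a-U_{\sqrt n})+\psi''(G)\,\nabla G\otimes\nabla G,\qquad\varepsilon=\frac{\psi'(G)}{\sqrt{\ell/2}}.$$
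For large $n$ we have $|\varepsilon|\le\frac12$ everywhere. For $\eta\ge a$, the second derivative of $\frac12\log(x^2+\eta^2)$ is at most $\phi''(x)$ in absolute value. By (A3), the sum of the first two terms therefore lies between $\kappa I$ and $(1+2a^{-2})I$.

It follows that $\nabla^2F\succeq\kappa I$, so the new law belongs to $\mathcal L_{n,p}$. Moreover,
$$\|\nabla^2F\|_{\rm op}\le1+2a^{-2}+\|\psi''\|_\infty M_a/a.$$
Under $F_0$, the variable $M_a/a$ has $L^2$ norm at most $C\ell\sqrt n/a\le Ce^{\alpha\ell}$. By (7.2), the density of the new law with respect to the old one is bounded uniformly in $n$. So under the new law, $\|\nabla^2F\|_{\rm op}$ has $L^2$ norm at most $C_\psi e^{\alpha\ell}$.

The new covariance is a multiple of the identity, and by (A2) this multiple is at most $1/\kappa\le2$. Rescaling to isotropic position thus multiplies the Hessian by at most $2$. The resulting sequence is $\alpha$-smooth.

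Let $\nu^\psi$ be the centered translate of the law with density proportional to $e^{-z^2/(2\alpha)-\psi(z)}$. Reweight (7.2) by the bounded continuous function $e^{-\psi(G)}$. Second moments remain bounded, so means converge. After centering under the new law,
$$\widehat W\Rightarrow N(0,1-\alpha)*\nu^\psi.$$

**Step 3: approximation.** The laws $\nu^\psi$ are weakly dense in $\mathcal S_\alpha$. Indeed, subtracting a supporting affine function from a convex $\psi$ only translates the corresponding law, so we may assume $\psi\ge0$. Mollified Lipschitz inf-convolutions approximate such a $\psi$ almost everywhere by functions of the kind used in Step 2. Dominated convergence then applies to the densities and their means. The law $\delta_0$ is a limit of Gaussian members of $\mathcal S_\alpha$.

Given $\nu\in\mathcal S_\alpha$, choose $\psi_j$ with $\nu^{\psi_j}\Rightarrow\nu$. Use $\psi_{j(n)}$ in dimension $n$, where $j(n)\to\infty$ slowly enough that the conclusions of Step 2 persist and $\log C_{\psi_{j(n)}}=o(\ell)$. This gives an $\alpha$-smooth sequence with limit $N(0,1-\alpha)*\nu$, and completes the proofs of Theorems B and C. ∎

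## Appendix. Some facts about log-concave measures and spectral functions

**(A1) Log-concavity** [7, 25]. Marginals and convolutions of log-concave measures are log-concave, as are vague limits. A nonzero log-concave Radon measure on $\mathbb R$ is a point mass or has a log-concave density. Every log-concave random vector satisfies $\mathbb E|Y|^2\le C(\mathbb E|Y|)^2$.

**(A2) The Brascamp–Lieb inequality** [9]. Suppose a probability measure on an open convex set has density proportional to $e^{-F-\Psi}$, where $F$ is convex and $\Psi\in C^2$ has a positive definite Hessian. If $G\in C^1$ and a function $\gamma$ satisfy $\langle\nabla G,B\rangle^2\le\gamma\,\nabla^2\Psi[B,B]$ for all $B$, then
$$\operatorname{Var}G\le\mathbb E\gamma.$$
Nonsmooth or extended-valued $F$ are allowed. One exhausts the interior of the support by compact convex sets, on which $F$ is a uniform limit of smooth convex functions.

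**(A3) Functions of singular values.** Let $g$ be smooth and even, let $h=g'$, and put $G(X)=\sum_ig(\sigma_i)$ on $\mathbb R^{n\times p}$. Then $G$ is smooth and $\nabla G=\sum_ih(\sigma_i)u_iv_i^\top$. Differentiating the singular value decomposition shows that $\nabla^2G$ has the following eigenvectors and eigenvalues:

- $u_iv_i^\top$, with eigenvalue $h'(\sigma_i)$;
- $u_iv_j^\top\mp u_jv_i^\top$ for $i<j$, with eigenvalue $\dfrac{h(\sigma_i)\pm h(\sigma_j)}{\sigma_i\pm\sigma_j}$;
- $uv_i^\top$ for $u\perp\operatorname{range}X$, with eigenvalue $h(\sigma_i)/\sigma_i$ of multiplicity $n-p$.

Coinciding singular values are handled by continuity. Since $h$ is odd, all these eigenvalues lie between $\inf g''$ and $\sup g''$.

**(A4) Integration by parts.** Let $e^{-F}$ be a probability density with $F\in C^2$ convex and $\mathbb E\|\nabla^2F\|_{\rm op}<\infty$. Let $w$ be a smooth gradient field that is bounded together with its first two derivatives, and put $\Xi=\langle\nabla F,w\rangle-\operatorname{div}w$. For every Lipschitz $G\in C^1$,
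$$\mathbb E[\Xi G]=\mathbb E\langle w,\nabla G\rangle,\qquad\mathbb E\Xi^2=\mathbb E|\nabla w|^2+\mathbb E\,\nabla^2F[w,w].$$
Both identities follow by integrating by parts with a cutoff $\chi$. The cutoff can be removed because
$$\mathbb E[\chi^2|\nabla F|^2]=\mathbb E[\chi^2\Delta F]+2\,\mathbb E[\chi\langle\nabla\chi,\nabla F\rangle]$$
implies $\mathbb E|\nabla F|^2<\infty$.

## References

1. R. Adamczak, D. Chafaï, *Circular law for random matrices with unconditional log-concave distribution*, arXiv:1303.5838.
2. D. Alonso-Gutiérrez, F. Besau, J. Grote, Z. Kabluchko, M. Reitzner, C. Thäle, B.-H. Vritsiou, E. Werner, *Asymptotic normality for random simplices and convex bodies in high dimensions*, arXiv:1906.02471.
3. Z. Bao, G. Pan, W. Zhou, *The logarithmic law of random determinant*, Bernoulli 21 (2015).
4. F. Barthe, D. Cordero-Erausquin, *Invariances in variance estimates*, Proc. Lond. Math. Soc. 106 (2013).
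5. P. Bizeul, B. Klartag, J. Lehec, *Presenting a proof of the Kannan–Lovász–Simonovits conjecture*, arXiv:2610.05474.
6. S. G. Bobkov, *Spectral gap and concentration for some spherically symmetric probability measures*, Lecture Notes in Math. 1807 (2003).
7. C. Borell, *Convex measures on locally convex spaces*, Ark. Mat. 12 (1974).
8. P. Bourgade, L. Erdős, H.-T. Yau, *Universality of general β-ensembles*, Duke Math. J. 163 (2014).
9. H. J. Brascamp, E. H. Lieb, *On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation*, J. Funct. Anal. 22 (1976).
10. L. A. Caffarelli, *Monotonicity properties of optimal transportation and the FKG and related inequalities*, Comm. Math. Phys. 214 (2000).
11. Y. Chen, B. Klartag, *Digesting the proof of the sharp thin-shell inequality*, arXiv:2607.23307.
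12. M. Fernandez V, G. V. Livshyts, S. Mui, *On the smallest singular value of log-concave random matrices*, arXiv:2508.17745.
13. Y. V. Fyodorov, *Negative moments of characteristic polynomials of random matrices: Ingham–Siegel integral as an alternative to Hubbard–Stratonovich transformation*, Nuclear Phys. B 621 (2002).
14. V. L. Girko, *The central limit theorem for random determinants*, Theory Probab. Appl. 24 (1979).
15. J. Grote, Z. Kabluchko, C. Thäle, *Limit theorems for random simplices in high dimensions*, ALEA 16 (2019).
16. A. Gusakova, J. Heiny, C. Thäle, *The volume of random simplices from elliptical distributions in high dimension*, arXiv:2206.00514.
17. J. Heiny, S. Johnston, J. Prochno, *Thin-shell theory for rotationally invariant random simplices*, arXiv:2103.11872.
18. B. Klartag, *A central limit theorem for convex sets*, Invent. Math. 168 (2007).
19. B. Klartag, J. Lehec, *Thin-shell bounds via parallel coupling*, preprint (2025).
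20. G. Lambert, M. Ledoux, C. Webb, *Quantitative normal approximation of linear statistics of β-ensembles*, Ann. Probab. 47 (2019).
21. S.-H. Liu, Q.-M. Shao, H. Shi, J.-Y. Xu, *Universality transitions in the logarithmic law of random determinants beyond the fourth moment*, arXiv:2609.11688.
22. R. E. Miles, *Isotropic random simplices*, Adv. in Appl. Probab. 3 (1971).
23. R. J. Muirhead, *Aspects of Multivariate Statistical Theory*, Wiley, 1982.
24. H. H. Nguyen, V. Vu, *Random matrices: law of the determinant*, Ann. Probab. 42 (2014).
25. A. Prékopa, *On logarithmic concave measures and functions*, Acta Sci. Math. (Szeged) 34 (1973).
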